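\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Oc}{{\mathbb O}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[De Giorgi type conjecture for a nonlocal system]{A counterexample to the De Giorgi type conjecture for a nonlocal elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive entire solutions of the phase separation system
$$-(-\Delta)^su=uv^2,\qquad -(-\Delta)^sv=vu^2 .$$
For every $s\in(0,1)$ we construct an energy minimizing solution in $\R^8$ which is asymptotic to the Simons cone, and a monotone solution in $\R^9$ which is not one dimensional. We first estimate the $s$-harmonic functions on the two sides of the cone by separation of variables. A calibration then shows that a saddle solution minimizes the energy up to a bounded error. A continuity argument produces the monotone solution.
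\end{abstract}

\maketitle

\section{Introduction and main results}

This paper shows that, for every $s\in(0,1)$ and $n\ge9$, the system
\begin{equation}\label{sys}
-(-\Delta)^su=uv^2,\quad -(-\Delta)^sv=vu^2,\quad u,v>0\quad\mbox{in }\R^n
\end{equation}
has a solution which is monotone,
\begin{equation}\label{mon}
\frac{\partial u}{\partial x_n}>0>\frac{\partial v}{\partial x_n},
\end{equation}
but is not one dimensional, that is, not a function of a single variable $x\cdot e$.

For $s=1$ the system describes the interface between two strongly repelling Bose--Einstein condensates. By analogy with the Allen--Cahn equation, Berestycki--Lin--Wei--Zhao \cite{BLWZ} proposed a De Giorgi type conjecture: monotone solutions should be one dimensional, at least in low dimensions. Among the results for $s=1$ are the following.

\medskip\noindent
(1) In the plane, monotone solutions of linear growth \cite{BLWZ}, or of algebraic growth (Farina \cite{F}), are one dimensional.

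\noindent
(2) So are stable planar solutions of linear growth, and the one dimensional profile is unique (Berestycki--Terracini--Wang--Wei \cite{BTWW}).

\noindent
(3) Linear growth implies one dimensional symmetry for all $n$ (Wang \cite{W1,W2}).

\medskip
For $s<1$, system \eqref{sys} is the blow up limit in the work of Terracini--Verzini--Zilio \cite{TVZ1,TVZ2} on fractional competition. Wang--Wei \cite{WW} proved uniqueness of the one dimensional profile for $s>1/4$. They also obtained polynomial bounds and a blow down theorem in all dimensions. Terracini--Vita \cite{TV} showed that the growth rate is at most $2s$ and constructed multidimensional solutions inside symmetry classes. De Giorgi type theorems for bounded solutions of fractional systems in low dimensions are due to Dipierro--Pinamonti \cite{DiP} and Fazly--Sire \cite{FS}; solutions of \eqref{sys}, however, are unbounded. To our knowledge the following questions have remained open for every $s\in(0,1)$.

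\medskip\noindent
(a) Are monotone solutions of \eqref{sys} one dimensional in all dimensions?

\noindent
(b) Is this true of energy minimizing solutions?

\noindent
(c) Is the free boundary between two segregated minimizing densities always smooth?

\medskip
The answer to all three is no. We work with the extension of Caffarelli--Silvestre \cite{CS}. Put $a=1-2s$, $L_au=\operatorname{div}(y^a\nabla u)$ and $\partial_y^au=\lim_{y\to0}y^a\partial_yu$, and consider
\begin{equation}\label{ext}
\left\{\begin{aligned}
&L_au=L_av=0&&\mbox{in }\R^{n+1}_+,\\
&\partial_y^au=uv^2,\quad\partial_y^av=vu^2&&\mbox{on }\partial\R^{n+1}_+.
\end{aligned}\right.
\end{equation}
We write $z=(x,y)$, $r=|z|$ and $B_R^+=B_R\cap\{y>0\}$. The parts of $\partial\Omega$ in $\{y>0\}$ and in $\{y=0\}$ are $\partial^+\Omega$ and $\partial^0\Omega$. The energy is
\[J(u,v;\Omega)=\int_\Omega y^a\left(|\nabla u|^2+|\nabla v|^2\right)+\int_{\partial^0\Omega}u^2v^2 .\]
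A \emph{minimizer in $\Omega$} is a nonnegative pair which minimizes $J$ for its own values on $\partial^+\Omega$. A \emph{global minimizer} is a positive pair which is a minimizer in every $B_R^+$. By Lemma \ref{poisson}, a constant multiple of the trace of a global minimizer is a classical solution of \eqref{sys}.

\begin{thm}\label{main1}
Let $s\in(0,1)$ and $n\ge9$. Problem \eqref{ext} has a global minimizer which satisfies \eqref{mon} in $\overline{\R^{n+1}_+}$ and whose trace is not one dimensional.
\end{thm}

For $x=(x',x'')\in\R^4\times\R^4$ put $\sigma=|x'|$ and $\tau=|x''|$, so that the Simons cone is $\{\sigma=\tau\}$. \emph{Invariant} will mean invariant under $O(4)\times O(4)$, and $f^*(\sigma,\tau,y)=f(\tau,\sigma,y)$. Let $u_0$ be the extension of the homogeneous function which is positive and $s$-harmonic in $\{\sigma>\tau\}$ and zero elsewhere. Its degree is denoted by $\gamma$, and $v_0=u_0^*$. We shall see that $s<\gamma<2s$.

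\begin{thm}\label{main2}
Let $s\in(0,1)$ and $n=8$. Problem \eqref{ext} has an invariant global minimizer $(u,v)$ such that, for some $L(R)=R^{\gamma+o(1)}$,
\[L(R)^{-1}\big(u(Rz),v(Rz)\big)\to(u_0,v_0)\quad\mbox{as }R\to\infty,\]
locally uniformly in $\overline{\R^9_+}$. In particular, for all $n\ge8$ there are global minimizers which are not one dimensional.
\end{thm}

\begin{coro}\label{main3}
For every $s\in(0,1)$, the pair $(u_0,v_0)$ minimizes $\int y^a(|\nabla u|^2+|\nabla v|^2)$ in each $B_R^+\subset\R^9_+$, among nonnegative pairs with the same values on $\partial^+B_R^+$ and with $uv=0$ on $\{y=0\}$.
\end{coro}

For $s=1/2$, De Silva--Terracini \cite{DT} proved that the free boundary of a segregated minimizer is regular off a set of codimension two. By Corollary \ref{main3}, this set can be nonempty with only two components.

\medskip
We compare these results with the scalar theory. For the Allen--Cahn equation, monotone counterexamples in $\R^9$ are due to del Pino--Kowalczyk--Wei \cite{DKW}, and nonflat minimizers in $\R^8$ to Liu--Wang--Wei \cite{LWW}. Lee--Sarnataro \cite{LS} recently proved minimality of the saddle solution of Cabr\'e--Terra \cite{CT}. Chan--del Pino--Wei \cite{CDW} treat the fractional equation in $\R^9$ for $s>1/2$, and del Pino--Wei \cite{DW} the fractional perimeter. The interfaces in those works are classical or nonlocal minimal surfaces, modelled on the examples of Bombieri--De Giorgi--Giusti \cite{BDG}. Here the interface solves a thin two phase free boundary problem, so minimality of the cone has to be proved anew. It must also be transferred to an unbounded system, whose transition layer has algebraic tails.

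We do both at once, by calibrating a saddle solution of \eqref{ext} with its translates in $\sigma$. The translates do not solve \eqref{ext}, and a nonlinear Hardy inequality absorbs the defect. No information on the one dimensional profile is needed, which is why all $s$ are covered. Calibration by translates goes back to Alberti--Ambrosio--Cabr\'e \cite{AAC}, and our use of fields with signed divergence follows De Philippis--Paolini \cite{DP}. The step from $\R^8$ to $\R^9$ adapts the idea of Jerison--Monneau \cite{JM}. We do not claim that $8$ and $9$ are the smallest possible dimensions, and we do not determine the limits of the monotone solution as $x_n\to\pm\infty$.

\medskip
Section 2 studies $(u_0,v_0)$. The saddle solution is constructed in Section 3 and calibrated in Section 4. Theorem \ref{main2} and Corollary \ref{main3} are proved in Section 5, and Theorem \ref{main1} in Section 6. The appendix collects standard facts on $L_a$-harmonic functions and minimizers.

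\section{The homogeneous pair on the Simons cone}

In Sections 2--5 we take $n=8$ and regard invariant functions as functions of $(\sigma,\tau,y)\in\Oc=(0,\infty)^3$. The measure $y^adz$ becomes $dm=\varpi\,d\sigma d\tau dy$, where $\varpi=|\mathbb S^3|^2\sigma^3\tau^3y^a$. We put $\Div Z=\varpi^{-1}\operatorname{div}(\varpi Z)$ and $e=(1,0,0)$.

\subsection{Separation of variables}
We use sphero-conal coordinates $\mu,\nu\in[0,1]$ (see Volkmer \cite{V}), defined by
\[\sigma^2=\tfrac12r^2(1-\mu)(1+\nu),\qquad\tau^2=\tfrac12r^2(1+\mu)(1-\nu),\qquad y^2=r^2\mu\nu .\]
On $\{y=0\}$, the side $\sigma>\tau$ is $\{\mu=0\}$ and the side $\sigma<\tau$ is $\{\nu=0\}$. The coordinates $r,\mu,\nu$ are orthogonal, with $r^2|\nabla\mu|^2=4\mu(1-\mu^2)/(\mu+\nu)$ and likewise for $\nu$. The function $d=\mu+\nu$ measures the angular distance to the cone:
\begin{equation}\label{dist}
d^2=r^{-4}(\sigma^2-\tau^2)^2+4r^{-2}y^2,\qquad|\nabla d|\le2/r .
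\end{equation}
Moreover
\begin{gather}
dm=Cr^{8+a}(\mu+\nu)(\mu\nu)^{-s}(1-\mu^2)(1-\nu^2)\,dr\,d\mu\,d\nu,\label{vol}\\
y^{-a}L_a=\partial_r^2+\frac{8+a}r\partial_r+\frac{4(\mathcal L_\mu+\mathcal L_\nu)}{r^2(\mu+\nu)},\qquad
\mathcal L_tE=\frac{\big(t^{1-s}(1-t^2)^2E'\big)'}{t^{-s}(1-t^2)} .\nonumber
\end{gather}

For $0\le p\le s$ let $q=s-p$. Consider $-\mathcal L_t-p(4-q)t$ on $(0,1)$ with weight $t^{-s}(1-t^2)$. Let $\lambda_N$ be its first eigenvalue with natural boundary conditions, and $\lambda_D>\lambda_N$ the first eigenvalue under the constraint $E(0)=0$. For $p=0$ we have $\lambda_N=0$. For $p=s$ we have $\lambda_D=0$, with eigenfunction $t^s$. So we can fix $p\in(0,s)$ with $\lambda_D=-\lambda_N=:b>0$. Let $F,G$ be the positive eigenfunctions for $\lambda_N,\lambda_D$. By Frobenius theory, $F$ and $t^{-s}G$ are smooth and positive on $[0,1]$. With $\gamma=2p$, the functions
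\[u_0=r^\gamma F(\mu)G(\nu),\qquad v_0=r^\gamma G(\mu)F(\nu)\]
are $L_a$-harmonic. On $\{y=0\}$ we have $u_0=0$ for $\sigma\le\tau$ and $\partial_y^au_0=0$ for $\sigma>\tau$. This is the pair of the introduction. We normalize it by $\int_{\partial^+B_1^+}y^a(u_0^2+v_0^2)=1$.

\begin{lem}\label{ode}
For $E=F,G$ put $k_E=(1+t)(p-tE'/E)$. Then $k_F$ and $-k_G$ are positive and nonincreasing on $[0,1]$, with $k_F(0)=p$ and $k_G(0)=-q$. Moreover
\begin{equation}\label{gamma}
q<p,\qquad 4q-s\le2-\sqrt3<0.27 .
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda=-b$ for $F$ and $\lambda=b$ for $G$. The function $\eta=p-tE'/E$ solves
\begin{equation}\label{ric}
(1-t^2)\big[t\eta'+(p-\eta)(q+\eta)\big]=t^2(4\eta-pq)+\lambda t .
\end{equation}
Hence $k=k_E$ solves $t(1-t^2)k'=H(t,k)$, where
\[H(t,\ell)=(1-t)\ell(t+\ell)-(p-q)(1-t^2)\ell+4t^2\ell+(1+t)(\lambda t-pq).\]
This polynomial has degree at most two in $t$. We have $k(1)=(pq-\lambda)/2$ and
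\[H(-1,\ell)=2\ell(\ell+1),\quad H(0,\ell)=(\ell-p)(\ell+q),\quad H(1,\ell)=4(\ell-k(1)).\]
Let $\iota=1$, $I=(0,p)$ for $F$, and $\iota=-1$, $I=(-1,0)$ for $G$.

{\bf Claim.} $\iota k'\le0$ wherever $k\in I$.

Otherwise $\iota k'(t_0)>0$ at some $t_0\in(0,1)$ for which $\ell=k(t_0)\in I$ is a regular value different from $k(0)$ and $k(1)$. Then $\iota H(\cdot,\ell)$ is positive at $-1$ and at $t_0$. It is negative at some $t_1\in[0,t_0)$: take the preceding solution of $k=\ell$ if $|\ell|<|k(0)|$, and $t_1=0$ in the remaining case $\ell<-q$. It is also negative at some $t_2\in(t_0,1]$: take the next solution of $k=\ell$, or $t_2=1$ if there is none. A quadratic cannot change sign three times, so the claim holds.

From \eqref{ric}, $k_F'(0)=p-b/(1-s)$ and $k_G'(0)=b/(1+s)-q$. Testing $\lambda_N$ with a constant gives
\[b\ge p(4-q)\frac{(1-s)(3-s)}{(2-s)(4-s)}>p(1-s).\]
Thus $k_F$ enters $I$ at once. Since $k_F(1)>0$, the claim shows that it stays in $I$ and is nonincreasing. For $G$ the claim gives $k_G'(0)\ge0$. So $b>q>pq$ and $k_G(1)<0$, and we conclude in the same way.

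Multiply \eqref{ric} by $(1-t^2)/t$, integrate, and add the results for $F$ and $G$. This gives
\[p-q=\frac{pq}2+I_F+I_G,\qquad I_E=\int_0^1(1-t^2)^2(p-\eta)(q+\eta)\frac{dt}t .\]
Since $-q\le\eta\le p$, we get $p>q$. Put $M=1/(1+t)\in[\frac12,1]$ and $\bar p=\min\{p,2q\}$. We know that $0\le\eta\le pM$ for $F$ and $-qM\le\eta\le0$ for $G$. By concavity in $\eta$, the product $(p-\eta)(q+\eta)$ is at least $p(1-M)(q+\bar pM)$ for $F$, and at least $q(1-M)(p+qM)$ for $G$. As $\int_0^1(1-t^2)^2M=\frac5{12}$ and $\int_0^1(1-t^2)^2M^2=\frac13$,
\[p-q\ge\tfrac43pq+\tfrac13(p\bar p+q^2)\ge2pq .\]
Therefore $4q-s=3q-p\le3q-q/(1-2q)\le2-\sqrt3$.
\end{proof}

Let $f_0=r^\gamma E_1(\mu)E_2(\nu)$ be $u_0$ or $v_0$, and let $A_0=|\partial_\sigma f_0|$. Differentiation gives
\begin{equation}\label{A0}
A_0=\frac{2\sigma f_0}{r^2(\mu+\nu)}\Big(|k_{E_1}(\mu)|+\frac{1-\nu}{1+\nu}|k_{E_2}(\nu)|\Big)=:\frac{\sigma r^{\gamma-2}}{\mu+\nu}N(\mu,\nu).
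\end{equation}
By Lemma \ref{ode}, $A_0/\sigma>0$ for $y>0$, and
\begin{equation}\label{N}
\mu\,\partial_\mu\log N\le p+\frac q{1+\mu}.
\end{equation}

\subsection{A vector field with large divergence}
Define
\[Z=\sigma\partial_\sigma+(1-2\kappa\mu)\tau\partial_\tau+(1-\kappa-\kappa\mu)y\partial_y,\qquad\kappa(\mu)=\min\Big\{\frac12,\frac38+\frac54\mu\Big\},\]
and $\Lambda=|Z|^2/\sigma^2-1$. All decimals below are exact rational numbers.

\begin{prop}\label{field}
For $f_0=u_0$ and for $f_0=v_0$, almost everywhere in $\Oc$,
\[\Lambda\le1.1,\qquad\Gamma_0:=A_0^{-2}\Div(A_0^2Z)\ge5.55+1.4\Lambda .\]
\end{prop}

\begin{proof}
With $g=\kappa\mu(1+\mu)$ we have $Z=(1-g)r\partial_r-2g(1-\mu)\partial_\mu$. By \eqref{vol} and \eqref{A0},
\begin{align*}
\Gamma_0={}&(1-g)(8+2s-4q)+6g\\
&-2(1-\mu)\Big[g'+g\Big(2\partial_\mu\log N-\frac s\mu+\frac1{1+\mu}-\frac1{\mu+\nu}\Big)\Big].
\end{align*}
Put
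\[\omega=\tfrac12-\kappa,\quad Y=\frac{2\nu}{1+\nu},\quad D=2\mu+(1-\mu)Y,\quad X=\frac{\mu(1-\nu)}{\mu+\nu}=\frac{2\mu(1-Y)}D .\]
Insert \eqref{N}. The terms containing $s$ and $q$ add up to
\[(s-4q)(1-\mu)+2\omega\big(s(1+\mu)-4q\mu\big),\]
which is at least $-0.27(1-\mu)$ by \eqref{gamma}. We obtain
\begin{align*}
\Gamma_0\ge{}&6+(1-\mu)(0.73-\mu+2\kappa X)+2\omega(1+2\mu-\mu^2)-2\mu(1-\mu^2)\kappa',\\
\Lambda={}&(1-Y)\frac{1+\mu}{1-\mu}(1-2\kappa\mu)^2+Y\frac\mu{1-\mu}(1-\kappa-\kappa\mu)^2 .
\end{align*}
Since $\omega=\frac18(1-10\mu)_+$, expanding the squares gives
\[\Lambda\le(1-\mu)\big(1+\mu-(1+\tfrac34\mu)Y\big)+4.5\,\omega\mu\le1.1 .\]
It remains to show that $\mathcal Q:=\Gamma_0-5.55-1.4\Lambda\ge0$.

First let $\mu\le0.1$. Then $\kappa(1+\mu)\ge5.5\mu$, so
\begin{equation}\label{amgm}
\begin{aligned}
(1-\mu)(2\kappa X+1.4Y)&=\frac{4\kappa\mu(1+\mu)}D+1.4D-(4\kappa+2.8)\mu\\
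&\ge(2\sqrt{30.8}-4.8)\mu\ge6.29\mu .
\end{aligned}
\end{equation}
Consequently
\[\mathcal Q\ge-0.22+2.06\mu+2.4\mu^2+\omega(2-2.5\mu)=0.03-0.7525\mu+5.525\mu^2>0 .\]

Now let $\mu\ge0.1$, so that $\kappa=\frac12$. Then
\[\mathcal Q\ge0.45+(1-\mu)(\Xi-0.67-2.4\mu),\qquad\Xi=X+(1.4+1.05\mu)Y .\]
If $\mu\ge0.4$, then $1-X=(1+\mu)Y/D\le1.75Y$, so $\Xi\ge1$ and
\[\mathcal Q\ge0.45-2.07(1-\mu)+2.4(1-\mu)^2>0 .\]
On $[0.1,0.4]$ we have $\Xi\ge0.22+1.95\mu$. Indeed, $\Xi$ is concave in $\mu$ for fixed $\nu$, and the inequality holds at $\mu=0.1$ by \eqref{amgm} and at $\mu=0.4$ because $\Xi\ge1$. Hence $\mathcal Q\ge0.45\mu^2$ on this interval.
\end{proof}

\section{A saddle solution and its blow down}

We use the blow down theorem of \cite[Section 4]{WW}, which rests on \cite{TVZ2}; see also \cite{TV}. For a positive solution of \eqref{ext} put
\[L(R)^2=R^{-n-a}\int_{\partial^+B_R^+}y^a(u^2+v^2),\qquad(u_R,v_R)(z)=L(R)^{-1}(u,v)(Rz).\]
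The rescaled pair solves \eqref{ext} with the right hand sides multiplied by $\beta_R=R^{2s}L(R)^2\to\infty$.

\begin{thm}[\cite{WW}]\label{blow}
Every sequence $R\to\infty$ has a subsequence along which $(u_R,v_R)$ converges, locally uniformly in $\overline{\R^{n+1}_+}$ and strongly in $H^1_{loc}(y^adz)$, to a nonzero homogeneous pair whose product vanishes on $\{y=0\}$.
\end{thm}

\begin{prop}\label{saddle}
There is a positive invariant solution $(U,V)$ of \eqref{ext} with $V=U^*$ and $\partial_\sigma U\ge0\ge\partial_\tau U$, such that $(U_R,V_R)\to(u_0,v_0)$. In particular $L(R)=R^{\gamma+o(1)}$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of invariant $\phi:\R^8\to[0,3]$ which are nondecreasing in $\sigma$ and nonincreasing in $\tau$. It is convex and compact in $L^1_{loc}$. For $\phi\in\mathcal K$ let $U$ be the bounded solution of
\[L_aU=0\ \mbox{ in }\{0<y<R\},\quad\partial_y^aU=(\phi^*)^2U,\quad U(\cdot,R)=2+\tanh(\sigma^2-\tau^2).\]
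The maximum principle holds for bounded functions in a slab. So $U$ is unique and invariant, it depends continuously on $\phi$, and $(y/R)^{2s}\le U\le3$. Compare $U$ in $\{x_1>t\}$, $t>0$, with its reflection in $\{x_1=t\}$. The reflection has a larger potential and smaller data, so $U$ is nondecreasing in $\sigma$. Likewise it is nonincreasing in $\tau$. By the Schauder--Tychonoff theorem, $\phi\mapsto U(\cdot,0)$ has a fixed point. Then $(U,V)=(U,U^*)$ solves \eqref{ext} in the slab.

In $\{\sigma>\tau\}$ the function $U-V$ is nonnegative and nontrivial, and $\partial_y^a(U-V)=-UV(U-V)$. It is therefore positive up to $y=0$. Testing with $\varphi^2/(U-V)$ gives
\begin{equation}\label{hardy}
\int_{\{y=0\}}UV\varphi^2\le\int y^a|\nabla\varphi|^2
\end{equation}
for $\varphi$ compactly supported in $\{\sigma>\tau,\ 0\le y<R\}$.

Choose $\varrho$ with $\varrho^sU(0,\varrho)=1$; then $\varrho\le R^{2/3}$. By Lemma \ref{carleson}, the pairs $\varrho^s(U,V)(\varrho z)$ subconverge as $R\to\infty$ to a positive entire solution, again called $(U,V)$. It has the same symmetry and monotonicity, and it satisfies \eqref{hardy}.

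Let $(U_\infty,V_\infty)$ be a blow down limit. On $\{y=0,\ \sigma\le\tau\}$ we have $U_\infty\le V_\infty$, hence $U_\infty=0$. On $\{y=0,\ \sigma>\tau\}$, the product $\beta_RU_RV_R$ is bounded in $L^1_{loc}$ by \eqref{hardy}, and $V_R\to0$. Hence $\partial_y^aU_\infty=0$ there. Thus $U_\infty$ and $u_0$ restrict to positive eigenfunctions of the same mixed problem on the half sphere. By the normalization they coincide. Finally $L(2R)/L(R)\to2^\gamma$.
\end{proof}

From now on $f$ denotes $U$ or $V$, and $f_0$ is its blow down. Put $A=|\partial_\sigma f|$ and $\hat A=A/\sigma$. Regarded as a function on $\R^6\times\R^4\times\R_+$, $\hat A$ is $L_a$-harmonic. Since $\partial_\sigma U$ and $\partial_\sigma V$ have opposite signs,
\begin{equation}\label{super}
\partial_y^a\hat A\le(f^*)^2\hat A .
\end{equation}
As $f_0$ depends on $\sigma$, it follows that $\hat A>0$ up to $y=0$.

\begin{lem}\label{est}
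{\rm(i)} For each $\delta>0$ there are $K,C$ such that, if $|x|\ge K$, $|\sigma-\tau|\ge\delta|x|$ and $0<y'\le y\le|x|$, then
\[A(x,y')\le CA(x,y),\qquad|x||\nabla_x\hat A|+y|\partial_y\hat A|\le C\hat A .\]

{\rm(ii)} There are $d_0,C>0$ such that, for each $\delta\in(0,d_0)$,
\[f\le C\max\{d,\delta\}\,rA\quad\mbox{in }\{d\le d_0,\ r\ge K(\delta)\}.\]

{\rm(iii)} $U\to\infty$ and $V\to0$ as $\sigma\to\infty$, uniformly for bounded $\tau,y$.
\end{lem}

\begin{proof}
(i) We work with $(U_R,V_R)$, $R=|x|$, and write $\beta=\beta_R$. For $y$ bounded below the convergence is smooth and the assertions follow from \eqref{A0}. Near a point of $\{y=0\}$ off the cone, one component, called $g$, is bounded below. Call the other one $k$. We claim that in smaller neighborhoods
\begin{equation}\label{der}
|\nabla_x^jg|\le C_j,\qquad|\nabla_x^jk|\le C_j(\beta^{-1}+y^{2s}).
\end{equation}
For $j=0$ this is Lemma \ref{barrier}(ii). Assume it for orders below $j$, and let $\partial$ be an $x$-derivative of order $j$. On $\{y=0\}$,
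\begin{align*}
\partial_y^a\partial k&=\beta g^2\partial k+2\beta kg\,\partial g+O(1),\\
\partial_y^a\partial g&=\beta k^2\partial g+2\beta kg\,\partial k+O(1),
\end{align*}
and $\beta kg=O(1)$. So $\Sigma=1+|\partial k|+|\partial g|$ is $L_a$-subharmonic with $\partial_y^a\Sigma\ge-C\Sigma$. It is bounded in $L^2(y^adz)$ by Caccioppoli's inequality at order $j-1$, hence bounded by Moser iteration. Lemma \ref{barrier}(ii) applied to $\partial k$ completes the induction.

By \eqref{der} for $j\le3$, the quantity $\hat A+|\nabla_x\hat A|$ is at most $C$ for $g$, and at most $C(\beta^{-1}+y^{2s})$ for $k$. By \eqref{super}, $\partial_y^a\hat A\le Q\hat A$, with $Q=1$ for $g$ and $Q=C\beta$ for $k$. Lemma \ref{barrier}(i) in dimension $10$ gives the matching lower bound $\hat A\ge c(2s/Q+y^{2s})$. The bound on $y\partial_y\hat A$ is the interior gradient estimate for positive solutions.

(ii) Rescale so that $r=1$, and put $\ell=\max\{d,\delta\}$. Assume $x'=(\sigma,0,0,0)$, and consider the cylinder of radius and height $\ell$ over $x$. In it $f_0\le C\ell^s$. By \eqref{A0}, $|\partial_{x_1}f_0|\ge c\ell^{s-1}$ in the part $y\ge c_0\ell$. The same bounds hold for $f_R$ once $R\ge K(\delta)$. The function $|\partial_{x_1}f_R|$ is a positive supersolution of the linear problem solved by $f_R$, so Lemma \ref{barrier}(i) applies.

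(iii) We have $U(R,\tau,y)\ge cL(R)$. By \eqref{der},
\[V(R,\tau,y)\le CL(R)\big(\beta_R^{-1}+(y/R)^{2s}\big),\]
which tends to zero because $\gamma<2s$.
\end{proof}

\section{Calibration of the saddle solution}

Write $W=(U,V)$. Let $w=(u,v)$ be a minimizer in $B_R^+$ with data $W$, extended by $W$ outside. It is continuous and positive, and it is invariant by Lemma \ref{lattice}. \emph{No constant in this section depends on $R$.} Define the displacements $h_U,h_V\ge0$ by
\[U(z+h_U(z)e)=\max\{u,U\}(z),\qquad V(z+h_V(z)e)=\min\{v,V\}(z).\]
By Lemma \ref{est}(iii) they are well defined, continuous and compactly supported, and they are locally Lipschitz in $\Oc$.

Fix $f\in\{U,V\}$ and let $h=h_f$. For $z=(\sigma,\tau,y)$ and $0<t<h(z)$ put
\[\zeta=z+te,\qquad\xi=\frac\sigma{\sigma+t}.\]
A subscript $h$ means evaluation at $t=h(z)$; for instance $A_h=A(z+he)$. For a function $\Psi$ on $\Oc\times(0,1]$ let
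\[[\Psi]=\int_\Oc\int_0^{h(z)}\Psi(\zeta,\xi)A(\zeta)^2\frac{dt}{\sigma+t}\,dm(z).\]
Note that
\begin{equation}\label{jac}
(\sigma+t)^{-1}dt\,dm(z)=\xi^3d\xi\,dm(\zeta).
\end{equation}
We shall use the quantities
\begin{gather*}
\cX=\int A_h^2|\nabla h|^2dm,\qquad\cN=\int A_h^2(1-\xi_h)^2dm,\\
\cD=6\Big[\frac{1-\xi}\xi\Big],\qquad\cM(E)=\big[(1-\xi)\mathbf 1_E(\zeta)\big],\qquad\cM=\cM(\Oc).
\end{gather*}
They are finite, by \eqref{jac} and the identity
\begin{equation}\label{chain}
\nabla(f_h)=(\nabla f)_h+(\partial_\sigma f)_h\nabla h .
\end{equation}

\subsection{Two integral inequalities}

\begin{lem}\label{calib}
With $w\vee W=(\max\{u,U\},\min\{v,V\})$,
\[J(w\vee W;B_R^+)-J(W;B_R^+)\ge\sum_{f=U,V}(\cX-\cD).\]
\end{lem}

\begin{proof}
The translates of $f$ satisfy
\begin{equation}\label{transl}
\Div_z\nabla f(z+te)=\frac{3(1-\xi)}{\xi(\sigma+t)}\,\partial_\sigma f(\zeta).
\end{equation}
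Let $\mathcal F(z)=\int_0^h(\partial_\sigma f\,\nabla f)(\zeta)\,dt$. By \eqref{chain} and \eqref{transl},
\[|\nabla(f_h)|^2-|\nabla f|^2=A_h^2|\nabla h|^2+2\Div\mathcal F-6\int_0^h\frac{1-\xi}\xi A(\zeta)^2\frac{dt}{\sigma+t}.\]
Integrate, and sum over $f$. For fixed $x$ put $\phi(t)=U^2(\sigma+t,\tau,0)$ and $\psi(t)=V^2(\sigma+t,\tau,0)$. The terms on $\{y=0\}$, including the interaction energy, have density
\[\phi(h_U)\psi(h_V)-\phi(0)\psi(0)-\int_0^{h_U}\psi\phi'-\int_0^{h_V}\phi\psi'=\int_{h_V}^{h_U}\big(\psi(h_V)-\psi\big)\phi' .\]
This is nonnegative because $\phi$ increases and $\psi$ decreases.
\end{proof}

Let $T$ be a vector field with components $(T^\sigma,T^\tau,T^y)$, and let $\vartheta$ be a function, both defined on $\Oc\times(0,1]$. Assume that they are bounded and locally Lipschitz, that they vanish at $\xi=1$, and that $|T^y|\le Cy/\sigma$. Put
\[\cE(T,\vartheta)=A^{-2}\Div(\sigma A^2T)+\Big(\partial_\xi+\frac3\xi\Big)\big((1-\xi)T^\sigma+\vartheta\big),\]
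where $\Div$ is taken at fixed $\xi$. We call $(T,\vartheta)$ \emph{admissible} if in addition $|T+\vartheta e|^2\le4\vartheta$. This condition is convex.

\begin{lem}\label{sub}
If $\cE(T,\vartheta)$ is bounded below, then
\[\cX\ge[\cE(T,\vartheta)]+\int A_h^2\Big(\vartheta-\frac14|T+\vartheta e|^2\Big)_hdm .\]
In particular $\cX\ge[\cE(T,\vartheta)]$ for admissible pairs.
\end{lem}

\begin{proof}
In the variables $(z,t)$ consider the field $\varpi(z)A(\zeta)^2(T+\vartheta e,-\vartheta)(\zeta,\xi)$. We have $\varpi(z)=\xi^3\varpi(\zeta)$, $\partial_\sigma\xi=(1-\xi)/(\sigma+t)$ and $(\partial_\sigma-\partial_t)\xi=1/(\sigma+t)$. So its divergence is $\varpi(z)A(\zeta)^2\cE/(\sigma+t)$. Integrate over $\{0<t<h,\ \min(\sigma,\tau,y)>\eps\}$ and let $\eps\to0$. Only the flux through $t=h$ survives, and
\[[\cE]=-\int A_h^2\big((T+\vartheta e)_h\cdot\nabla h+\vartheta_h\big)dm .\]
Now apply Young's inequality.
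\end{proof}

For a constant $k$ we have
\begin{equation}\label{crudeE}
\cE\big(0,k(1-\xi)^2\big)=k(1-\xi)(3/\xi-5).
\end{equation}
Taking $k=4$ and $k=1$ gives
\begin{equation}\label{crude}
\cD\le\tfrac12\cX+10\cM,\qquad\tfrac34\cN\le\cX+2\cM .
\end{equation}

\subsection{The boundary layer}
Near $\{y=0\}$ the saddle solution need not resemble its blow down in any strong sense. The next lemma lets us discard this region.

\begin{lem}\label{layer}
For every $\eps>0$ there are $\rho,K>0$ such that
\[\cM(\{y\le2\rho\sigma,\ r\ge K\})\le\eps(\cX+\cM).\]
\end{lem}

\begin{proof}
{\bf Step 1: near the cone.} Let $\delta$ be small and $K\ge K(\delta)$. Take a cutoff $\psi$ which equals $1$ on $\{d\le\delta,\ r\ge2K\}$, is supported in $\{d\le\sqrt\delta,\ r\ge K\}$, and is logarithmic in $d$. By \eqref{dist} and Lemma \ref{est}(ii), on its support
\begin{equation}\label{small}
f\big(|\nabla\psi|+\sigma^{-1}\big)\le\eps_1A,\qquad\eps_1=C\big(\sqrt\delta+|\log\delta|^{-1}\big)\le1 .
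\end{equation}
Put $\varphi(z,t)=\psi(\zeta)^2(1-\xi)/(\sigma+t)$, and integrate the divergence of $\int_0^h\varphi\,(f\nabla f)(\zeta)\,dt$. The term on $\{y=0\}$ has the good sign, since $f\partial_y^af\ge0$. Using \eqref{transl} and \eqref{small}, we get
\[\iint\varphi|\nabla f|^2\le\iint f|\nabla f||\nabla_z\varphi|+\eps_1\cD+\int(\varphi f|\nabla f|)_h|\nabla h|\,dm,\]
where the double integrals are over $0<t<h$ with respect to $dt\,dm$. By Young's inequality and \eqref{small}, the first term on the right is at most $\frac12\iint\varphi|\nabla f|^2+C\eps_1^2\cM$.

For the last term put $\phi=\psi_h(1-\xi_h)$, and let $\tilde f\in\{u,v\}$ be the component corresponding to $f$. On $\{h>0\}$ we have $\tilde f=f_h$, so $|\nabla f|_h\le|\nabla\tilde f|+A_h|\nabla h|$ by \eqref{chain}. The last term is therefore at most
\[\eps_1\cX+\eps_1\cX^{1/2}\Big(\int\phi^2|\nabla\tilde f|^2dm\Big)^{1/2}.\]
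The function $\phi$ vanishes outside $B_R^+$, and $\tilde f|\nabla\phi|\le\eps_1A_h(|\nabla h|+1-\xi_h)$ by \eqref{small}. In $B_R^+$, $\tilde f$ is $L_a$-harmonic with $\partial_y^a\tilde f\ge0$. Caccioppoli's inequality gives
\[\int\phi^2|\nabla\tilde f|^2dm\le4\int\tilde f^2|\nabla\phi|^2dm\le8(\cX+\cN).\]
Together with \eqref{crude}, this proves
\[\cM(\{d\le\delta,\ r\ge2K\})\le C\eps_1(\cX+\cM).\]
Fix $\delta$ so that $C\eps_1\le\eps/2$.

{\bf Step 2: away from the cone.} If $\rho$ is small, \eqref{dist} shows that $y\le2\rho\sigma$ and $d>\delta$ imply $|\sigma-\tau|\ge\delta|x|/2$. Now let $\psi(x)$ be a cutoff which equals $1$ on $\{|\sigma-\tau|\ge\delta|x|/2,\ |x|\ge2K\}$ and is supported in $\{|\sigma-\tau|\ge\delta|x|/4,\ |x|\ge K\}$, with $K$ large. Put
\[\Phi=\frac\psi{\sigma y^aA^2}\int_0^{\min\{y,2\rho\sigma\}}t^aA(x,t)^2dt .\]
For $y\le\sigma$, Lemma \ref{est}(i) gives $\Phi\le Cy/\sigma$ and $\Phi\le\rho_1:=C\rho^{\min\{1,1+a\}}$, where $C=C(\delta)$. So the pair
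\[T=\rho_1^{-1}(1-\xi)(1-y/\sigma)_+\Phi\,\partial_y,\qquad\vartheta=(1-\xi)^2\]
is admissible, and
\[\cE(T,\vartheta)\ge(1-\xi)\Big(\frac{\psi\mathbf 1_{\{y<2\rho\sigma\}}}{2\rho_1}-3\Big).\]
By Lemma \ref{sub}, the rest of the layer contributes at most $2\rho_1(\cX+3\cM)$. We choose $\rho$ small and enlarge $K$.
\end{proof}

\subsection{The nonlinear Hardy inequality}
Define functions of $\xi\in(0,1]$ by $P=(1-\xi^2)(0.8+0.6\xi^2)$, $S=0.7(1-\xi^2)$ and
\begin{equation}\label{Theta}
\xi^3\big((1-\xi)P+\Theta\big)=\int_\xi^1\big(5.544\,P(t)t^3-6(1-t)t^2\big)dt .
\end{equation}

\begin{lem}\label{profile}
For $0\le\Lambda\le1.1$, the function $\vartheta=\min\{2-P,\Theta+\Lambda S^2\}$ satisfies $(P+\vartheta)^2+\Lambda P^2\le4\vartheta$ and, almost everywhere,
\[(5.547+1.4\Lambda)P+\Big(\partial_\xi+\frac3\xi\Big)\big((1-\xi)P+\vartheta\big)\ge\Big(\frac6\xi+0.002\Big)(1-\xi).\]
\end{lem}

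\begin{proof}
The integral in \eqref{Theta} equals
\[0.0462(1-\xi^2)^2(11+22\xi^2+9\xi^4)-\tfrac12(1-\xi)^2(1+2\xi+3\xi^2).\]
Hence $10^4\xi^3(1-\xi)^{-2}(\Theta-S^2)$ equals
\[82+164\xi+246\xi^2+7428\xi^3-3478\xi^4-2584\xi^5-1842\xi^6 .\]
This is at least $16\xi^3$, so $\Theta\ge S^2$.

The quadratic $t\mapsto(P+t)^2+\Lambda P^2-4t$ is smallest at $t=2-P$. So for the first assertion it suffices that it be nonpositive at $t=(1+\Lambda)S^2$. With $\ell=1-\xi^2$ this means
\[(2-\tfrac{11}{70}\ell)^2+0.49\Lambda\ell^2\le4 .\]
The left side is convex in $\ell$, and the inequality holds at $\ell=0$ and $\ell=1$.

For the second assertion, consider its left side. Where $\vartheta=2-P$ it is at least $6/\xi$, because $P'\le0$. Elsewhere, by \eqref{Theta}, it equals
\[6\frac{1-\xi}\xi+0.003P+\Lambda\Big(1.4P+(S^2)'+\frac{3S^2}\xi\Big).\]
Here $P\ge0.8(1-\xi)$ and $1.4P+(S^2)'=0.28(1-\xi^2)(1-\xi)(4-3\xi)\ge0$.
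\end{proof}

\begin{prop}\label{key}
There are $c,C>0$, independent of $R$, such that $\cX-\cD\ge c\cM-C$.
\end{prop}

\begin{proof}
Let $\eps>0$, to be fixed below, and take $\rho,K$ from Lemma \ref{layer}. Put
\[\Gamma=A^{-2}\Div(A^2Z)=\Gamma_0+2Z\log(A/A_0).\]
We claim that $\Gamma-\Gamma_0\to0$ as $r\to\infty$, uniformly in $\{y\ge\rho\sigma\}$. For any $\delta>0$ this holds in $\{y\ge\delta r\}$, by smooth convergence of the blow down. The remaining points have $\sigma\le\delta r/\rho$. There $|Z|\le C\sigma$ and $|Z^y|/y=(1-\mu)/2\le\sigma^2/r^2$. Lemma \ref{est}(i), applied in a fixed conical neighborhood of $\{\sigma=y=0\}$, gives $|Z\log\hat A|\le C\delta/\rho$. The same bound holds for $A_0/\sigma$. Since $\delta$ is arbitrary, the claim follows. After enlarging $K$, Proposition \ref{field} yields
\[\Gamma\ge5.547+1.4\Lambda\quad\mbox{in }\{y\ge\rho\sigma,\ r\ge K\}.\]

Let $T=P(\xi)Z/\sigma$, and let $\vartheta$ be as in Lemma \ref{profile}. By that lemma $(T,\vartheta)$ is admissible, and $\cE(T,\vartheta)\ge(6/\xi+0.002)(1-\xi)$ in the above region. Let $\chi=\chi_0(y/\rho\sigma)\chi_0(r/K)$, where $\chi_0(t)=\min\{(t-1)_+,1\}$. Then $|Z\chi|$ is bounded by an absolute constant. Apply Lemma \ref{sub} to the admissible pair
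\[\chi\,(T,\vartheta)+(1-\chi)\big(0,4(1-\xi)^2\big).\]
In view of \eqref{crudeE}, we get an absolute constant $C_1$ such that
\[\cX-\cD\ge0.002\cM-C_1\cM\big(\{y\le2\rho\sigma\}\cup\{r\le2K\}\big).\]
By Lemma \ref{layer} and \eqref{jac}, the last term is at most $C_1\eps(\cX+\cM)+C_1\int_{B_{2K}^+}A^2dm$. Add $10^{-4}$ times the inequality $\cX-\cD\ge\frac12\cX-10\cM$ from \eqref{crude}, and take $\eps=10^{-5}/C_1$.
\end{proof}

\section{Minimizers in dimension 8 and Proof of Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $w=(u,v)$ be the minimizer of Section 4. Then $w^\#=(v^*,u^*)$ is a minimizer with the same data, and $J(w\wedge W)=J(w^\#\vee W)$. By \eqref{latt},
\[J(w\vee W)+J(w^\#\vee W)\le J(w)+J(W)\le2J(W).\]
Lemma \ref{calib} and Proposition \ref{key} now give $\cM\le C$ for both components of $w$ and of $w^\#$, uniformly in $R$.

Let $B\Subset\Oc$ be a ball and let $\eps>0$. Let $L$ be the normalizing function of the saddle solution. If $h\ge\eps\varrho$ throughout $\varrho B$ and $\varrho$ is large, Proposition \ref{saddle} gives $\cM\ge c(B,\eps)L(\varrho)^2\varrho^{8-2s}$. This is impossible for $\varrho\ge\varrho_0(B,\eps)$. For such $\varrho$ and all $R$ we conclude that
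\begin{equation}\label{trap}
\inf_{\varrho B}u\le\sup_{\varrho(B+\eps e)}U,\qquad\sup_{\varrho B}v\ge\inf_{\varrho(B+\eps e)}V,
\end{equation}
and the same holds for $(v^*,u^*)$.

By Harnack's inequality and Lemma \ref{carleson}, $u$ and $v$ are locally bounded uniformly in $R$, and neither tends to zero. A subsequence converges as $R\to\infty$ to an invariant global minimizer, still called $(u,v)$, which satisfies \eqref{trap}. For the same reason the rescalings $L(\varrho)^{-1}(u,v)(\varrho z)$ are locally bounded. Shrinking $B$ and $\eps$, we see that each of their limits satisfies $u_\infty\le u_0$ and $v_\infty\ge v_0$. The inequalities for $(v^*,u^*)$ give the reverse bounds. By Theorem \ref{blow}, the convergence is uniform up to $y=0$ and strong in $H^1_{loc}(y^adz)$. Adding dummy variables preserves minimality, which settles $n>8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
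By scaling, consider a competitor $(\phi,\psi)$ which equals $(u_0,v_0)$ outside $B_1^+$. Let $(u_R,v_R)$ be the blow down sequence of the minimizer above, and put $\eps_R=\sup_{B_2^+}(|u_R-u_0|+|v_R-v_0|)$. Take a cutoff $\chi$ between $B_1$ and $B_2$, and set
\[u'=(1-\chi)u_R+\chi(\phi-\eps_R)_+,\qquad v'=(1-\chi)v_R+\chi(\psi-\eps_R)_+ .\]
On $\{y=0\}$ we have $u'v'\le u_Rv_R$. By minimality, the Dirichlet energy of $(u_R,v_R)$ in $B_2^+$ is at most that of $(u',v')$. These pairs converge strongly to $(u_0,v_0)$ and $(\phi,\psi)$, and the corollary follows.
\end{proof}

\section{Continuity argument and Proof of Theorem \ref{main1}}

It suffices to take $n=9$. We write $t=x_9$, and call a pair \emph{increasing} if its first component is nondecreasing in $t$ and its second is nonincreasing in $t$. Let $w=(w_1,w_2)$ be the minimizer of Theorem \ref{main2}, viewed as independent of $t$. Let $m_\phi(t,\varrho)$ be $\varrho^s$ times the mean of $\phi$ over $te_9+B_\varrho^+$ with respect to $y^adz$. Put $\alpha_i=m_{w_i}(0,1)$.

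Let $\mathcal S$ be the set of increasing invariant global minimizers $(u_1,u_2)$ with $m_{u_i}(0,1)=\alpha_i$. It is compact by Lemma \ref{carleson}. The \emph{slope} of a pair is the value of $\partial_tu_1$ at $(x,y)=(0,1)$. Let $\mathcal S_1\subset\mathcal S$ consist of the pairs which depend only on $(t,y)$.

\begin{lem}\label{gap}
There is $\eps_0>0$ such that every element of $\mathcal S_1$ has slope at least $2\eps_0$.
\end{lem}

\begin{proof}
Otherwise some element has slope zero, by compactness. By the strong maximum principle $u_1$ depends only on $y$, so $u_1=c_1+c_2y^{2s}$. The boundary condition gives $c_2>0$, contrary to Lemma \ref{poisson}.
\end{proof}

We shall find an element of $\mathcal S$ of slope $\eps_0$. For large $R$ let $\Omega=\{|x|<R,\ 0<y<R\}\subset\R^9_+$, and fix $M\ge\max\{1,\sup_\Omega(w_1+w_2)\}$. A \emph{datum} is an increasing invariant pair $g:\Omega\times\R\to[0,M]^2$ such that $g_1+g_2\ge1$ on $\{y=R\}$ and
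\[g-(M,0)\in H^1(\Omega\times\R_+;y^adz),\qquad g-(0,M)\in H^1(\Omega\times\R_-;y^adz).\]
The data form a convex set.

\begin{lem}\label{family}
Let $R$ be large.

{\rm(i)} Each datum $g$ has a unique minimizer $u^g$ in $\Omega\times\R$. It is invariant and increasing.

{\rm(ii)} There is a unique $(t_g,\varrho_g)\in\R\times(0,R/2)$ with $m_{u_i^g}(t_g,\varrho_g)=\alpha_i$ for $i=1,2$. Moreover $c(M)\le\varrho_g\le CR^{2/3}$.

{\rm(iii)} The slope of $\hat u^g(z)=\varrho_g^su^g(t_ge_9+\varrho_gz)$ is continuous along segments of data.
\end{lem}

\begin{proof}
(i) The direct method gives minimizers with values in $[0,M]^2$. Let $u,u'$ be two minimizers and let $h>0$. The boundary values of $u(\cdot+he_9)$ and $u'$ are ordered, and they differ in each component. By Lemma \ref{lattice}, $u(\cdot+he_9)\succeq u'$. Taking $u'=u$ gives monotonicity. Letting $h\to0$ gives uniqueness, and hence invariance.

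(ii) The means $m_i=m_{u_i^g}$ are strictly increasing in $\varrho$ by Lemma \ref{carleson}. By the strong maximum principle they are strictly monotone in $t$, in opposite directions. The condition on $\{y=R\}$ and Lemma \ref{barrier}(i) give $u_1^g+u_2^g\ge c(y/R)^{2s}$ within distance $R/2$ of the $t$-axis. Hence
\[c\varrho^{3s}R^{-2s}\le m_1+m_2\le2M\varrho^s .\]
So the equation $m_1+m_2=\alpha_1+\alpha_2$ defines a continuous function $\varrho(t)$ with the stated bounds. Along this curve, $m_1-\alpha_1$ tends to $-\alpha_1$ as $t\to-\infty$ and to $\alpha_2$ as $t\to\infty$. It has exactly one zero. Indeed, two zeros $t<t'$ would give $\varrho(t')<\varrho(t)$ from $m_1$, and $\varrho(t')>\varrho(t)$ from $m_2$.

(iii) Along a segment, $u^g$ is continuous by compactness and uniqueness. The unique sign change in (ii) then also moves continuously.
\end{proof}

By Lemma \ref{carleson} and the bound on $\varrho_g$, any sequence $\hat u^g$ with $R\to\infty$ subconverges to an element of $\mathcal S$.

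\begin{lem}\label{ends}
For all large $R$ there is a datum $g$ for which $\hat u^g$ has slope greater than $\eps_0$, and another for which the slope is less than $\eps_0$.
\end{lem}

\begin{proof}
Put $\chi(t)=\min\{t_+,1\}$. Minimize the energy for $n=1$ in the strip $\{0<y<R\}$, with values $M(\chi(t),1-\chi(t))$ on $\{y=R\}$. As in Lemma \ref{family}(i), the minimizer $g(t,y)$ is increasing. It is a datum, and $u^g=g$ by slicing. As $R\to\infty$, all limits of $\hat u^g$ lie in $\mathcal S_1$. Lemma \ref{gap} gives the first assertion.

Now fix $R$ so large that $w_1+w_2\ge1$ on the top of $\Omega$; this is possible by Theorem \ref{main2}. Consider the data
\[g^j=w+\chi(t-j)\big((M,0)-w\big)+\chi(-t-j)\big((0,M)-w\big),\]
with minimizers $u^j$ and parameters $(t_j,\varrho_j)$. Passing to a subsequence, assume $t_j\ge0$; the other case is symmetric. We may also assume that $\varrho_j\to\varrho>0$ and $u^j(\cdot+t_je_9)\to u$. The pair $u$ is increasing, and it is a minimizer in every bounded part of $\Omega\times\R$. Its boundary values are $\succeq w$, because $t_j+j\to\infty$.

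The limit $u^-$ of $u$ as $t\to-\infty$ is a minimizer in $\Omega$. Otherwise a better competitor, used over a long interval of $t$, would lower the energy of $u$. By Lemma \ref{lattice}, $u\succeq u^-\succeq w$. Therefore
\[\alpha_1=m_{u_1}(0,\varrho)\ge m_{w_1}(0,\varrho),\qquad\alpha_2=m_{u_2}(0,\varrho)\le m_{w_2}(0,\varrho).\]
The first relation gives $\varrho\le1$ and the second gives $\varrho\ge1$. So equality holds in both. Thus $u=w$ in $B_1^+$, and then everywhere by analyticity. Hence the slopes of $\hat u^{g^j}$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemmas \ref{family} and \ref{ends}, for each large $R$ some $\hat u^g$ has slope $\eps_0$. Letting $R\to\infty$ gives $(u,v)\in\mathcal S$ of slope $\eps_0$. On $\{y=0\}$,
\[\partial_y^au_t=v^2u_t+2uvv_t,\qquad\partial_y^av_t=u^2v_t+2uvu_t .\]
The strong maximum principle and Hopf's lemma give $u_t>0$ up to the boundary. The second equation excludes $v_t\equiv0$, so likewise $v_t<0$.

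Suppose that the trace depended only on $x\cdot\bar e$, for a unit vector $\bar e$. By invariance, $\nabla_xu(0,0)$ is a nonzero multiple of $e_9$, so $\bar e=\pm e_9$. By Lemma \ref{poisson} we would have $(u,v)\in\mathcal S_1$. This contradicts Lemma \ref{gap}.
\end{proof}

\appendix
\section{Basic facts on $L_a$-harmonic functions and minimizers}

We use freely the local theory in \cite{FKS,CS,CaS}: the interior and boundary Harnack inequalities, Hopf's lemma, and H\"older estimates up to $y=0$ for bounded solutions of \eqref{ext}, for their $x$-derivatives, and for $y^a\partial_y$ of these. Locally bounded families of minimizers are precompact, and their limits are minimizers.

\begin{lem}\label{carleson}
Let $f\ge0$ and $L_af=0$ in $B_4^+$, with $\partial_y^af\ge0$. Then $\sup_{B_2^+}f\le Cf(0,1)$, and the mean of $f$ over $B_\varrho^+$ with respect to $y^adz$ is nondecreasing in $\varrho$.
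\end{lem}

\begin{proof}
The even extension of $f$ is $L_a$-subharmonic, which gives the second assertion. Harnack chains give $f\le Cy^{-N}f(0,1)$ in $B_3^+$ for some $N$. Now apply Moser's $L^\eps$--$L^\infty$ estimate with $N\eps<1+a$. (Compare \cite[Theorem 2.3]{WW}.)
\end{proof}

\begin{lem}\label{barrier}
There are $c_0,C>0$, depending only on $n$ and $s$, with the following property. Let $f,g$ be $L_a$-harmonic in $\{|x|<1,\ 0<y<1\}$, and let $Q(x)\ge0$ be bounded.

{\rm(i)} Suppose that $f\ge0$, $\partial_y^af\le Qf$ and $f\ge1$ for $y\ge c_0$, while $g\le1$ and $\partial_y^ag\ge Qg$. Then $g(0,y)\le Cf(0,y)$.

{\rm(ii)} Suppose that $|g|\le1$, $|\partial_y^ag-Qg|\le1$ and $Q\ge M>0$. Then $|g(0,y)|\le C(M^{-1}+y^{2s})$.
\end{lem}

\begin{proof}
As in the thin obstacle problem \cite{CSS}, we use the $L_a$-harmonic polynomial $\Pi=|x|^2-ny^2/(1+a)$. For small $c_0$ and large $C$, the functions
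\[\phi=Cf+2\Pi-g\quad\mbox{in (i)},\qquad\phi=C(3/M+y^{2s})+2\Pi\pm g\quad\mbox{in (ii)}\]
are nonnegative on the top and on the lateral boundary. They satisfy $\partial_y^a\phi\le Q\phi$. Hence $\phi\ge0$, and we evaluate at $x=0$.
\end{proof}

For $w=(u,v)$ and $w'=(u',v')$, write $w\succeq w'$ if $u\ge u'$ and $v\le v'$. Let $\vee$ and $\wedge$ be the supremum and infimum for this order. A pointwise comparison of the integrands shows that
\begin{equation}\label{latt}
J(w\vee w')+J(w\wedge w')\le J(w)+J(w').
\end{equation}

\begin{lem}\label{lattice}
Let $w,w'$ be finite energy minimizers in a domain $\Omega$, with $w\succeq w'$ on $\partial^+\Omega$. Then each of $(u'-u)_+$ and $(v-v')_+$ is either identically zero or everywhere positive. If $\Omega$ is bounded and one of $w,w'$ is a global minimizer, then $w\succeq w'$. A minimizer in $B_R^+$ with invariant data is invariant.
\end{lem}

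\begin{proof}
By \eqref{latt}, $w\vee w'$ and $w\wedge w'$ are minimizers with the data of $w$ and $w'$ respectively. So the two positive parts are $L_a$-harmonic, and the strong maximum principle applies. If, say, $w'$ is global, then $w\wedge w'$ extended by $w'$ is a minimizer in a larger half ball. The positive parts, extended by zero, are $L_a$-harmonic there, so they vanish. For the last assertion compare a minimizer with its rotations, which agree with it on $\{x=0\}$.
\end{proof}

\begin{lem}\label{poisson}
Both components of a global minimizer are Poisson integrals of their traces. Hence a constant multiple of the trace solves \eqref{sys} classically.
\end{lem}

\begin{proof}
By the maximum principle the Poisson integral $Pu$ of the trace is at most $u$. In particular $\int u(x,0)(1+|x|)^{-n-2s}dx<\infty$. By the boundary Harnack inequality, $u=Pu+ky^{2s}$ with $k\ge0$, and similarly for $v$. Suppose that $k>0$.

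Put $(\bar u,\bar v)=R^{-2s}(u,v)(Rz)$. By dominated convergence, $Pu(0,R)=o(R^{2s})$. With Lemma \ref{carleson} we see that $(\bar u,\bar v)$ is locally bounded in $L^\infty$ and in $H^1(y^adz)$, and that it converges in $\{y>0\}$ to $(ky^{2s},k'y^{2s})$. The mean value inequality on small half balls gives $\eps_R:=\sup_{\partial^0B_1^+}\bar v\to0$.

Take $0\le\varphi\in C_c^\infty(B_1)$ with $\varphi(0)>0$, and a cutoff $\chi$ between $B_1$ and $B_2$. The competitor $(\bar u+t\varphi,(\bar v-\eps_R\chi)_+)$ does not increase the interaction energy. It changes the Dirichlet energy by at most
\[-4skt\int\varphi(x,0)\,dx+Ct^2+o(1).\]
This is negative for small $t>0$ and large $R$, a contradiction. So $k=0$, and likewise $k'=0$. By \cite{CS}, $\partial_y^au=-d_s(-\Delta)^su$ for a constant $d_s>0$. Thus the trace of $d_s^{-1/2}(u,v)$ solves \eqref{sys}.
\end{proof}

\end{document}
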